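\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\ES}{\mathscr{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\al}{\mathbf{a}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\newtheorem{introth}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}

\title[Closures of central leaves]{Closures of central leaves in good reductions of Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

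\begin{document}

\begin{abstract}
In the good reduction at $p>2$ of a Shimura variety of Hodge type, the closure of a central leaf is known to be a union of central leaves. We identify leaves which always occur in this union. The closure of every leaf without basic factor contains the minimal Ekedahl--Oort stratum. In particular, every non-supersingular leaf in a Siegel modular variety has all superspecial points in its closure.

We prove a similar statement for the part of the closure in a non-basic Newton stratum. For Siegel modular varieties, we determine exactly the pairs of Newton strata such that the central stream of the smaller one lies in the closure of every leaf of the larger one.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Central leaves were introduced by Oort \cite{O2} on Siegel modular varieties. Zhang \cite{Z} and Hamacher \cite{Ham} extended the theory to good reductions of Shimura varieties of Hodge type. By the main theorems of \cite{Z}, central leaves and level $m$ strata are smooth, and the closure of one of them is a union of others. These theorems do not say which others occur. The purpose of this paper is to find specific leaves in the closure of an arbitrary leaf.

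The earlier results that we know of concern central streams, that is, leaves which are Ekedahl--Oort strata. Harashita \cite{Har} proved that the central streams of a Siegel modular variety are ordered as their Newton polygons, and Viehmann \cite{V} and He \cite{He} proved group theoretic versions. Using isogenies, one deduces that the closure of any leaf meets every smaller Newton stratum (see also \cite{CO}, and \cite{VW} for loop groups). This does not identify the point that one reaches. A Newton stratum usually contains a positive dimensional family of leaves, and one might expect this point to move with the leaf. We show that there is a point which does not move.

Let $\ES_0$ be the geometric special fiber at $p>2$ of a Shimura variety of Hodge type with hyperspecial level, and $(G,\mu)$ be the attached local datum. Call a $\QQ_p$-simple factor of $G^{\ad}$ \emph{essential} if $\mu$ is non-trivial on it.

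\begin{introth}\label{thA}
Let $b\in B(G,\mu)$ be non-basic on every essential factor. Then the minimal Ekedahl--Oort stratum is contained in the closure of

(1) every central leaf in the Newton stratum $\ES_0^b$;

(2) every level $m$ stratum which meets $\ES_0^b$, for every $m$.
\end{introth}

Basic leaves are finite sets. So if there is only one essential factor, the closure of a leaf contains the minimal stratum if and only if the leaf is non-basic or is that stratum.

Now let $b'\leq b$. Let $\Sigma$ be the set of simple roots whose coroots occur in the difference $\nu_b-\nu_{b'}$ of the Newton points. In Definition \ref{defmin} we introduce \emph{slopewise minimal} leaves, which generalize products of minimal isoclinic $p$-divisible groups.

\begin{introth}\label{thB}
Assume that no root of an essential factor is orthogonal to $\Sigma$. Let $C$ be any central leaf in $\ES_0^b$.

(1) The closure $\overline{C}$ contains a slopewise minimal leaf of $\ES_0^{b'}$.

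(2) If $G^{\ad}$ is split over $\QQ_p$, then $\overline{C}$ contains the central stream of $\ES_0^{b'}$.
\end{introth}

For Siegel modular varieties we treat all pairs, and get a necessary and sufficient condition. Let $H(\zeta)$ be the minimal $p$-divisible group \cite{O3} with Newton polygon $\zeta$.

\begin{introth}\label{thC}
Let $\ES_0$ be a Siegel modular variety of principally polarized abelian varieties. Let $\xi,\zeta$ be symmetric Newton polygons with $\zeta$ on or above $\xi$. Let $\eta$ be the polygon formed by the sides of $\zeta$ which lie on $\xi$, and $\zeta'$ be the one formed by the other sides.

(1) The closure of every central leaf in $\ES_0^\xi$ contains a leaf whose $p$-divisible group is $H(\zeta')\times Y$, for some $Y$ with Newton polygon $\eta$.

(2) The central stream of $\ES_0^\zeta$ lies in the closure of every central leaf in $\ES_0^\xi$ if and only if the sides of $\eta$ of slope different from $0$ and $1$ have total horizontal length at most $2$.
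\end{introth}

We do not describe the whole boundary of a leaf, and we prove a converse to Theorem \ref{thB} only in the Siegel case.

The main construction is in section 2. We write down one degeneration from $b$ to $b'$ over a valuation ring. Taking limits of lattices gives a map from the Bruhat--Tits building to itself. The valuation is chosen to be so symmetric that a finite torus of automorphisms of the special fiber fixes every limit, while a large compact group permutes the limits. For basic $b'$ this forces the whole building to collapse to one alcove. We deduce the theorems in section 3.

Several ideas come from elsewhere. Moving a degeneration through an isogeny class by properness of the affine flag variety is as in \cite{V} and \cite{He}. The use of automorphisms of the special point is a form of Chai's local stabilizer principle \cite{Ch1}. The torus in Lemma \ref{period} is modeled on the tame covers of Deligne--Lusztig varieties studied in \cite{BR}. Lemma \ref{integral} uses arguments of the kind found in \cite{Ka} and \cite{dJ}.

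\section{Preliminaries}

\subsection{Central leaves and level $m$ strata}

Let $p>2$, $k=\overline{\mathbb{F}}_p$, $W=W(k)$ and $L=W[1/p]$, with Frobenius $\sigma$. Let $G$ be a reductive group over $\ZZ_p$, with a maximal torus and a Borel subgroup $T\subseteq B$. We write $\Phi\supseteq\Delta$ for the absolute roots and simple roots, and $W_G$ for the Weyl group. For a perfect $k$-algebra $R$, put $LG(R)=G(W(R)[1/p])$ and $K(R)=G(W(R))$, and let $I(R)\subseteq K(R)$ be the Iwahori subgroup given by $B$. We write $K$ for $K(k)$.

Let $\mu$ be a dominant minuscule cocharacter, and $B(G,\mu)$ be the set of $\sigma$-conjugacy classes meeting $K\mu(p)K$. For a Shimura variety we normalize $\mu$ so that the crystalline Frobenius at a point of $\ES_0(k)$ gives a $K$-$\sigma$-conjugacy class in $K\mu(p)K$. The central leaf $C_x$ is the locus where this is the class of $x$.

\begin{theorem}\label{zhang}
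Let $G_m$ be the $k$-group with $G_m(R)=G(W_m(R))$. There are a smooth affine $k$-group $E_m$ acting on $G_m$ and a smooth morphism $\ES_0\to[E_m\backslash G_m]$ with the following properties.

(1) A point with Frobenius $h\mu(p)$ is mapped to the orbit of $h$ mod $p^m$. Over any algebraically closed field $F\supseteq k$, this orbit depends only on the $K(F)$-$\sigma$-conjugacy class of $h\mu(p)$.

(2) The fibers are the level $m$ strata. For $m$ large, they are the central leaves.
\end{theorem}
\begin{proof}
See \cite{Z} 3.2 and 4.2. The last statement rests on \cite{Va}. For a recent treatment of the morphism, see \cite{MY}.
\end{proof}

\subsection{Specializations}

Let $F\supseteq k$ be an algebraically closed field, complete for a non-trivial real valuation $\val$, with valuation ring $\OO$ and residue field $k$. We write $\bar g\in G(L)$ for the reduction of $g\in LG(\OO)$. For $r>0$ put
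\[
\mm_r=\Big\{\sum_{n\gg-\infty}p^n[x_n]\ \Big|\ \val(x_n)\geq r\text{ for all }n\Big\}=\bigcap_{\val(c)\leq r}[c]W(\OO)[1/p].
\]
This is an ideal of $W(\OO)[1/p]$. We have $\sigma(\mm_r)=\mm_{pr}$ and $\mm_r\mm_s\subseteq\mm_{r+s}$, and $W(\OO)$ is complete for the induced filtration. We call the $x_n$ the \emph{digits} of the element.

\begin{lemma}\label{closure}
Let $x\in K\mu(p)K$, and let $g\in LG(\OO)$ be $K(F)$-$\sigma$-conjugate to $x$. Then $\bar g\in K\mu(p)K$. If $(G,\mu)$ comes from $\ES_0$, then $C_{\bar g}\subseteq\overline{C_x}$.
\end{lemma}
\begin{proof}
As $\mu$ is minuscule, its Schubert cell in the affine Grassmannian is closed. So $g\in K(\OO)\mu(p)K(\OO)$. After a $K(\OO)$-$\sigma$-conjugation we have $g=h\mu(p)$ with $h\in K(\OO)$. This gives an $\OO$-point of $G_m$, with generic point in the orbit attached to $x$ and closed point in the orbit attached to $\bar g$. The morphism in Theorem \ref{zhang} is open, so taking preimages commutes with taking closures. Now take $m$ large.
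\end{proof}

The Witt vector affine flag variety $\Fl=LG/I$ is ind-perfectly projective (\cite{Zhu}, \cite{BS}), and $\OO$ is strictly henselian. Hence $\Fl(F)=\Fl(\OO)=LG(\OO)/I(\OO)$, and reduction gives a map
\[
\spe:\Fl(F)\to\Fl(k).
\]
We have $\spe(hy)=\bar h\spe(y)$ for $h\in LG(\OO)$, and $\spe\circ\,\iota=\spe$ for every isometric $k$-embedding $\iota:F\to F$. The $k$-points of the neutral component of $\Fl$ are the alcoves of the building of $G_L$. The map $\spe$ commutes with projections to partial affine flag varieties, so it sends adjacent alcoves to adjacent or equal ones.

\subsection{Straight elements}

The group $\widetilde W_G=X_*(T)\rtimes W_G$ acts on the apartment of $T$. We write $t^\lambda$ for the translation given by $\lambda(p)$, $\al$ for the alcove of $I$, and $\dot w\in G(L)$ for a lift of $w\in\widetilde W_G$. By Lang's theorem any two lifts are $T(W)$-$\sigma$-conjugate.

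For sufficiently divisible $n$ we have $(w\sigma)^n=t^{n\nu_w}$, and the dominant conjugate of $\nu_w$ is the Newton point of $\dot w$. The element $w$ is \emph{straight} if $\ell((w\sigma)^n)=n\ell(w)$ for all $n\geq 1$. The following results hold for every unramified group.

\begin{theorem}\label{straight}
(1) Each $b\in B(G,\mu)$ contains a straight element of $W_Gt^\mu W_G$. Its Ekedahl--Oort stratum is a single $K$-$\sigma$-conjugacy class.

(2) If $w$ is straight and $F\supseteq k$ is algebraically closed, then $I(F)\dot wI(F)$ is a single $I(F)$-$\sigma$-conjugacy class.

(3) If $w$ is straight and $b'\leq[\dot w]$, then $b'$ contains a straight element $w'\leq w$.

(4) Let $\lambda\in X_*(T)$ have $\sigma$-average $\bar\lambda$, and let $\nu\in X_*(T)_\QQ$ be dominant and $\sigma$-invariant. There is a class in $B(G)$ with Kottwitz point $[\lambda]$ and Newton point $\nu$ if and only if $\bar\lambda-\nu=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee$, with $\sum_{\alpha\in o}c_\alpha\in\ZZ$ for each $\sigma$-orbit $o\subseteq\Delta$ on which $\nu$ is positive.
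\end{theorem}
\begin{proof}
For (1) and (2), see \cite{Nie} Theorem 1.3 and Proposition 1.5, together with \cite{GHKR}. The proof of (2) uses Iwahori decompositions and Lang's theorem, and works over any $F$. Statement (3) is \cite{He} Theorem B. For (4), see \cite{Ch2} or \cite{HN}.
\end{proof}

\begin{definition}\label{defmin}
An element $w\in\widetilde W_G$ is \emph{slopewise minimal} if no wall attached to a root vanishing on $\nu_w$ separates $\al$ from $w\al$. A leaf $C_x$ is \emph{slopewise minimal} if the image of $x$ in $G^{\ad}(L)$ is $G^{\ad}(W)$-$\sigma$-conjugate to a lift of such an element of $\widetilde W_{G^{\ad}}$.
\end{definition}

A straight element $w$ is slopewise minimal, since a minimal gallery from $\al$ to $w\al$ extends to a minimal gallery from $\al$ to $t^{n\nu_w}\al$.

\begin{lemma}\label{unique}
If $b$ is basic or $G^{\ad}$ is split, then the leaf of a straight element as in Theorem \ref{straight} (1) is the only slopewise minimal leaf in $\ES_0^b$.
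\end{lemma}
\begin{proof}
The Ekedahl--Oort types of $G$ and $G^{\ad}$ correspond bijectively, so we may assume that $G$ is adjoint. If $b$ is basic, a slopewise minimal element has length zero, and $W_Gt^\mu W_G$ contains only one such element.

Let $G$ be split, and $N$ be the centralizer of $\nu_b$. A slopewise minimal $w$ stabilizes an alcove of the centralizer of $\nu_w$ having $0$ in its closure. So $w$ is $W_G$-conjugate to an element of length zero in $\widetilde W_N$ with Newton point $\nu_b$. Such an element is determined by its class in $\pi_1(N)$. The images of this class in $\pi_1(N)_\QQ$ and $\pi_1(G)$ are given by $b$, and the kernel of $\pi_1(N)\to\pi_1(G)$ is torsion free.
\end{proof}

For basic $b$ this leaf is the minimal Ekedahl--Oort stratum. For split $G^{\ad}$ it is the \emph{central stream} of $\ES_0^b$.

\section{Degenerations of the building}

In this section $G$ is any reductive group over $\ZZ_p$ and $\mu$ is minuscule. Fix $b'<b$ in $B(G,\mu)$, with Newton points $\nu'$ and $\nu$. Define $\Sigma\subseteq\Delta$ by
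\[
\nu-\nu'=\sum_{\alpha\in\Sigma}c_\alpha\alpha^\vee,\qquad c_\alpha>0.
\]
Let $\Phi_\Sigma$, $W_\Sigma$ and $\Lambda$ be the root system, Weyl group and coroot lattice generated by $\Sigma$. Let $\Phi^\perp$ be the set of roots vanishing on $\Lambda$.

\subsection{Group theoretic preparations}

Let $\Sigma'$ be the set of $\alpha\in\Delta\setminus\Sigma$ with $\langle\alpha,\nu'\rangle=0$. A simple root outside $\Sigma$ and adjacent to $\Sigma$ has $\langle\alpha,\nu'\rangle>\langle\alpha,\nu\rangle\geq0$. So $\Sigma'\subseteq\Phi^\perp$, and $\Sigma'$ also vanishes on $\nu$. Let $M$ be the standard Levi subgroup with simple roots $\Sigma\sqcup\Sigma'$. It is defined over $\ZZ_p$ and contains the centralizer of $\nu'$.

\begin{lemma}\label{levi}
There are an $M$-dominant $\mu'\in W_G\mu$ and elements $w'\leq w$ of $W_Mt^{\mu'}W_M$ which are straight for $M$, represent $b'$ and $b$, and have $M$-dominant Newton points $\nu'$ and $\nu$.
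\end{lemma}
\begin{proof}
The class $b'$ comes from a basic class of the centralizer of $\nu'$ with Newton point $\nu'$. Let $\lambda\in X_*(T)$ represent its Kottwitz point, and let $b'_M$ be its image in $B(M)$. Then $\bar\lambda-\nu$ is a combination of coroots of $M$. The pair $(\lambda,\nu)$ satisfies the criterion of Theorem \ref{straight} (4) for $G$, hence for $M$. So $b$ comes from a class $b_M\geq b'_M$ with Newton point $\nu$.

Let $U$ be the unipotent radical of the standard parabolic subgroup with Levi $M$. As $b$ meets $K\mu(p)K$ and $G(L)=U(L)M(L)K$, the class $b_M$ meets $M(W)\mu'(p)M(W)$ for some $M$-dominant $\mu'$ with $U(L)\mu'(p)\cap K\mu(p)K\neq\emptyset$. Since $\mu$ is minuscule, $\mu'\in W_G\mu$. Now apply Theorem \ref{straight} (1) and (3) to $M$. The set $W_Mt^{\mu'}W_M$ is closed under going down in the Bruhat order, as $\mu'$ is minuscule.
\end{proof}

Fix a reduced word in $\widetilde W_M$ and a reduced subword,
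\[
w=s_1\cdots s_\ell\,\tau,\qquad w'=n_1\cdots n_\ell\,\tau,\qquad n_j\in\{1,s_j\},
\]
with $\tau$ of length zero. Put $J=\{j\mid n_j=1\}$. Let $a_j$ be the simple affine root of $M$ attached to $s_j$, and let $\alpha_j$ be the root whose root group contains that of $a_j$. Put $\delta_j=s_1\cdots s_{j-1}(\alpha_j)$. Since $w$ is straight, $\delta_j$ does not vanish on $\nu_w$, so $\delta_j\in\Phi_\Sigma$. Let $\theta$ and $\theta'$ be the linear parts of $w\sigma$ and $w'\sigma$.

\begin{lemma}\label{lattice}
The $\theta$-orbits of the coroots $\delta_j^\vee$, $j\in J$, generate $\Lambda$.
\end{lemma}
\begin{proof}
Let $\Psi\subseteq\Phi_\Sigma$ be the set of roots whose coroots lie in the lattice generated by these orbits. It is stable under its own reflections, which generate a group $W_\Psi$.

For sufficiently divisible $n$, repeating the word of $w$ gives a minimal gallery of $M$-alcoves from the base alcove to its translate by $n\nu_w$. Fold it at the positions given by $J$ in each period. All folds are along walls attached to roots in $\Psi$. After deleting repetitions we get a gallery to the translate by $n\nu_{w'}$, which is minimal as $w'$ is straight. Folding preserves the number of crossings of walls attached to roots outside $\Psi$. Therefore
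\begin{equation}\label{walls}
\sum_{\alpha\in\Phi_\Sigma\setminus\Psi}|\langle\alpha,\nu_{w'}\rangle|=\sum_{\alpha\in\Phi_\Sigma\setminus\Psi}|\langle\alpha,\nu_{w}\rangle|.
\end{equation}
Looking only at the walls attached to $\Psi$, we see that $t^{n\nu_{w'}}\leq t^{n\nu_w}$ in the Bruhat order of $X_*(T)\rtimes W_\Psi$. So $\nu_{w'}$ is a convex combination, with positive coefficients, of some points $\nu_i\in W_\Psi\nu_w$.

The right side of \eqref{walls} is unchanged if $\nu_w$ is replaced by $\nu_i$. Hence equality holds in the triangle inequality, and no $\alpha\in\Phi_\Sigma\setminus\Psi$ takes both a positive and a negative value on the $\nu_i$. Choose a basis $\Delta_1$ of $\Phi_\Sigma$ for which $\nu_{w'}$ is dominant. Then all positive roots outside $\Psi$ are non-negative on all $\nu_i$.

Put $\Delta_2=\Delta_1\cap\Psi$. The Weyl group of $\Delta_2$ permutes the positive roots outside $\Psi$. So the $\Delta_2$-dominant conjugate of $\nu_i$ under this group is $\Delta_1$-dominant. It is therefore the $\Delta_1$-dominant conjugate $\nu^+$ of $\nu_w$. It follows that each $\nu^+-\nu_i$, and hence $\nu^+-\nu_{w'}$, lies in the span of $\Delta_2^\vee$. But $(\Delta_1,\nu^+,\nu_{w'})$ is $W_\Sigma$-conjugate to $(\Sigma,\nu,\nu')$. By the definition of $\Sigma$ we get $\Delta_2=\Delta_1$.
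\end{proof}

Let $S=\Lambda\otimes\GG_m$, a torus over $k$ with a natural homomorphism to $T_k$. For $\varepsilon\in S(F)$ we write $[\varepsilon]\in T(W(F))$ for the Teichm\"uller lift of its image. Put
\[
\Gamma=\{\varepsilon\in S(k)\mid\theta'(\varepsilon)^p=\varepsilon\}.
\]
This is a finite group of order prime to $p$, and $[\varepsilon]$ commutes with $\dot w'\sigma$ for $\varepsilon\in\Gamma$. The next lemma is the reason for assuming $p>2$ in this section.

\begin{lemma}\label{roots}
Every root $\alpha\in\Phi\setminus\Phi^\perp$ is non-trivial on $\Gamma$.
\end{lemma}
\begin{proof}
The group $\Gamma$ is the kernel of the separable isogeny $p\theta'-1$ of $S$. So if $\alpha$ is trivial on $\Gamma$, then $\alpha|_\Lambda=p\,\chi\circ\theta'-\chi$ for some non-zero $\chi\in\mathrm{Hom}(\Lambda,\ZZ)$. The norm $\|\chi\|=\max_{\beta\in\Phi_\Sigma}|\chi(\beta^\vee)|$ is $\theta'$-invariant. The set $\Sigma$ lies in the essential factors, which are not of type $G_2$. Hence $(p-1)\|\chi\|\leq\|\alpha|_\Lambda\|\leq2$, so $p=3$ and $\|\chi\|=1$.

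Now $\chi(\theta'\beta^\vee)=1$ forces $\chi(\beta^\vee)=1$. These two conditions hold for the same number of roots $\beta$, so they are equivalent. Thus $\chi\circ\theta'=\chi$ and $\alpha|_\Lambda=2\chi$.

Extend $\chi$ to $X_*(T)_\QQ$ by zero on the common kernel of the roots in $\Sigma$. It is still $\theta'$-invariant, so its $M$-dominant conjugate $\chi^+$ is $\sigma$-invariant. Write $w'=t^\lambda\pi$ with $\lambda\in W_M\mu'$ and $\pi\in W_M$. Then $\chi(\nu_{w'})=\chi(\lambda)$.

The values of $\alpha$ on $W_\Sigma\mu'$ lie in $\{-1,0,1\}$. So $\chi$ takes at most two values on $W_\Sigma\mu'$, and it takes the same values on $W_M\mu'$. Changing the sign of $\alpha$ if necessary, we may assume that $\chi(\lambda)$ is the largest value, which is $\chi^+(\mu')$. Then
\[
\chi^+(\mu')=\chi(\nu_{w'})\leq\chi^+(\nu')<\chi^+(\nu)\leq\chi^+(\mu').
\]
The strict inequality holds as all $c_\alpha$ are positive, and the last one is Mazur's inequality for $M$. This is a contradiction.
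\end{proof}

\subsection{A family over a valuation ring}

\begin{construction}
Choose real numbers $1=r_1<r_2<\cdots<r_{\ell+1}=2$. Choose $\QQ$-linearly independent numbers $\gamma_{j,n}$, for $1\leq j\leq\ell$ and $n\geq0$, such that
\[
r_{j+1}>\gamma_{j,0}>\gamma_{j,1}>\cdots>r_j.
\]
Give the rational function field $k(t_{j,n})$ the valuation with $\val(t_{j,n})=\gamma_{j,n}$, and let $F$ be the completion of an algebraic closure. Its residue field is $k$. Put $u_j=\sum_np^n[t_{j,n}]$ and $u=(u_1,\dots,u_\ell)$. We call $u'\in W(\OO)^\ell$ \emph{admissible} if the $n$-th digit of $u'_j$ has valuation $\gamma_{j,n}$ for all $j$ and $n$.
\end{construction}

\begin{lemma}\label{admissible}
(1) If $u'$ is admissible, there is an isometric $k$-embedding $\iota:F\to F$ with $\iota(u)=u'$.

(2) If $u'\in W(\OO)^\ell$ and $u'_j\equiv c_ju_j$ mod $\mm_{r_{j+1}}$ with $c_j\in W^\times$ for all $j$, then $u'$ is admissible.
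\end{lemma}
\begin{proof}
For (1), send each $t_{j,n}$ to the corresponding digit of $u'_j$. Distinct monomials have distinct valuations, so this is an isometric embedding of $k(t_{j,n})$. It extends isometrically to the algebraic closure, as all extensions of a valuation are conjugate, and then to $F$.

For (2), let $\val_n(x)$ be the least valuation of the digits $x_0,\dots,x_n$ of $x\in W(\OO)$. Then $\val_n(x)\geq r$ if and only if $x\in\mm_r+p^{n+1}W(\OO)$. So $\val_n$ is ultrametric and invariant under units, and $\val_n(u'_j)=\val_n(u_j)=\gamma_{j,n}$. As $\gamma_{j,n}$ decreases strictly with $n$, it is the valuation of the $n$-th digit.
\end{proof}

Let $I_M=I\cap LM$, and let $I_M^+$ be the kernel of $I_M\to T_k$. The affine root $a_j$ gives a homomorphism $\mathrm{SL}_2(W(R))\to LM(R)$. Let $x_{a_j}$ and $x_{-a_j}$ be its restrictions to the upper and lower unipotent matrices, and let $\dot s_j$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Put $\dot n_j=1$ for $j\in J$, and $\dot n_j=\dot s_j$ otherwise. Fix a lift $\dot\tau$, and put $\dot w=\dot s_1\cdots\dot s_\ell\dot\tau$ and $\dot w'=\dot n_1\cdots\dot n_\ell\dot\tau$. Our family is
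\[
g(u)=x_{-a_1}(u_1)\dot n_1\cdots x_{-a_\ell}(u_\ell)\dot n_\ell\,\dot\tau\in LM(\OO).
\]
Its reduction is $\dot w'$. Each $u_j$ is a unit of $W(F)$, and
\[
x_{-a_j}(u_j)=x_{a_j}(u_j^{-1})\,\alpha_j^\vee(u_j)^{-1}\dot s_j\,x_{a_j}(u_j^{-1}),\qquad x_{-a_j}(u_j)\dot s_j=\dot s_jx_{a_j}(-u_j).
\]
Put $t_j=t_{j,0}$ and $t=(t_1,\dots,t_\ell)$. Since the word of $w$ is reduced, these identities give
\begin{equation}\label{cell}
g(u)\in I_M^+(F)\,[c(t)]\,\dot w\,I_M^+(F),\qquad c(t)=\prod_{j\in J}\delta_j^\vee(t_j)^{-1}\in S(F).
\end{equation}
We regard $c$ as a homomorphism $\GG_m^\ell\to S$.

\begin{lemma}\label{period}
(1) The group $\widehat S=\{(z,\omega)\in\GG_m^\ell\times S\mid\omega=c(z)\theta(\omega)^p\}$ is a torus, and $\widehat S\to\GG_m^\ell$ is an isogeny.

(2) Fix $\omega$ with $(t,\omega)\in\widehat S(F)$. There is $\Omega\in[\omega]I_M^+(F)$ with $\Omega^{-1}g(u)\sigma(\Omega)=\dot w$.
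\end{lemma}
\begin{proof}
The group $\widehat S$ is the kernel of a homomorphism $\GG_m^\ell\times S\to S$. On cocharacters, its image is generated by $(p\theta-1)\Lambda$ and the $\delta_j^\vee$, $j\in J$. On the finite group $\Lambda/(p\theta-1)\Lambda$, the map $\theta$ is inverse to $p$, so it is multiplication by an integer. Hence the image is $\theta$-stable, and it is $\Lambda$ by Lemma \ref{lattice}. So $\widehat S$ is a torus. The projection is an isogeny because $p\theta-1$ is one.

By \eqref{cell}, $[\omega]^{-1}g(u)\sigma([\omega])$ lies in $I_M^+(F)\dot wI_M^+(F)$. By Theorem \ref{straight} (2), it equals $\Omega_1\dot w\sigma(\Omega_1)^{-1}$ for some $\Omega_1\in I_M(F)$. The image $\omega_1\in T(F)$ of $\Omega_1$ then satisfies $\theta(\omega_1)^p=\omega_1$, so $[\omega_1]$ commutes with $\dot w\sigma$. Take $\Omega=[\omega]\Omega_1[\omega_1]^{-1}$.
\end{proof}

We now define
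\[
f:\Fl(k)\to\Fl(k),\qquad f(y)=\spe(\Omega y),
\]
and write $X$ for the image of $f$.

\subsection{Symmetries of the family}

Let $A_w$ (resp. $A_{w'}$) be the group of elements of $I_M(F)$ commuting with $\dot w\sigma$ (resp. $\dot w'\sigma$). Automorphisms of isocrystals do not change under extensions of algebraically closed fields. So both groups are contained in $I_M(k)$, and they act on $\Fl(k)$.

\begin{proposition}\label{fixed}
The group $\Gamma$ fixes every point of $X$.
\end{proposition}
\begin{proof}
Let $\varepsilon\in\Gamma$. Put $\beta_j=n_1\cdots n_{j-1}(\alpha_j)$ and $z_j=\beta_j(\varepsilon)^{-1}\in k^\times$. Moving $[\varepsilon]$ through the product, we get
\[
[\varepsilon]\,g(u)\,\sigma([\varepsilon])^{-1}=g(u'),\qquad u'_j=[z_j]u_j.
\]
We claim that $(z,\varepsilon)\in\widehat S(k)$. Put $\varepsilon_j=s_1\cdots s_j(n_1\cdots n_j)^{-1}(\varepsilon)$. Then $\varepsilon_0=\varepsilon$ and $\varepsilon_\ell=\theta\theta'^{-1}(\varepsilon)=\theta(\varepsilon)^p$. If $j\notin J$, then $\varepsilon_j=\varepsilon_{j-1}$. If $j\in J$, then $\varepsilon_j$ is the reflection of $\varepsilon_{j-1}$ in $\delta_j$. As $\delta_j(\varepsilon_{j-1})=\beta_j(\varepsilon)$, this gives $\varepsilon_j=\varepsilon_{j-1}\delta_j^\vee(z_j)$. So $\theta(\varepsilon)^p=\varepsilon\,c(z)^{-1}$, which is the claim.

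Consider the products of a character of $\widehat S$, evaluated at $(t,\omega)$, with a monomial in the $t_{j,n}$, $n\geq1$. By Lemma \ref{period} (1), they have pairwise distinct valuations. So translation by $(z,\varepsilon)$ on $\widehat S$, together with $t_{j,n}\mapsto z_jt_{j,n}$, defines an isometric automorphism of the field they generate. It extends to an isometric $k$-embedding $\iota:F\to F$, with $\iota(u)=u'$ and $\iota(\omega)=\varepsilon\omega$.

Both $\iota(\Omega)$ and $[\varepsilon]\Omega$ lie in $[\varepsilon\omega]I_M^+(F)$, and both $\sigma$-conjugate $g(u')$ to $\dot w$. Hence $\iota(\Omega)=[\varepsilon]\Omega d$ with $d\in A_w\cap I_M^+(k)$. As $\iota$ fixes $[\varepsilon]$ and $d$, we have $\iota^n(\Omega)=[\varepsilon]^n\Omega d^n$. Thus for $y\in\Fl(k)$ and $n\geq1$,
\[
f(y)=\spe(\iota^n(\Omega y))=[\varepsilon]^nf(d^ny).
\]
Take for $n$ a large power of $p$ which is $1$ modulo the order of $\varepsilon$. Then $d^ny=y$, as $I_M^+$ is pro-unipotent. So $f(y)=[\varepsilon]f(y)$.
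\end{proof}

\begin{proposition}\label{stable}
The set $X$ is stable under $A_{w'}$.
\end{proposition}
\begin{proof}
Let $e\in A_{w'}$. We will find $h\in I_M(\OO)$ with $\bar h=e$, and an admissible $u'$, such that
\begin{equation}\label{conj}
h^{-1}g(u)\sigma(h)=g(u').
\end{equation}
This suffices. Indeed, take $\iota$ as in Lemma \ref{admissible} (1). Both $h^{-1}\Omega$ and $\iota(\Omega)$ $\sigma$-conjugate $g(u')$ to $\dot w$, so $h^{-1}\Omega=\iota(\Omega)d$ with $d\in A_w$. Then $e^{-1}f(y)=\spe(\iota(\Omega dy))=f(dy)$.

Put $e_j=(\dot n_1\cdots\dot n_j)^{-1}e\,\dot n_1\cdots\dot n_j$, so that $e_0=e$ and $e_\ell=\dot\tau\sigma(e)\dot\tau^{-1}$. The element $e$ fixes the base alcove of $M$ and its image under $w'$. So it fixes the minimal gallery between them given by the subword, and all $e_j$ lie in $I_M(k)$.

Let $\mathcal E$ be the set of $h\in I_M(\OO)$ with $h\equiv e$ mod $\mm_1$. For $h\in\mathcal E$ put $h_\ell=\dot\tau\sigma(h)\dot\tau^{-1}$. Then $h_\ell\equiv e_\ell$ modulo $\mm_p\subseteq\mm_{r_{\ell+1}}$. By descending induction on $j$, we define $h_{j-1}\in I_M(\OO)$ and $u'_j\in W(\OO)$ with
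\begin{equation}\label{push}
x_{-a_j}(u_j)\,\dot n_j\,h_j=h_{j-1}\,x_{-a_j}(u'_j)\,\dot n_j,\qquad h_{j-1}\equiv e_{j-1}\bmod\mm_{r_j}.
\end{equation}
Let $\mathcal P_j$ be the parahoric group scheme of $M$ attached to $s_j$. The element
\[
q=e_{j-1}^{-1}\,x_{-a_j}(u_j)\,\dot n_jh_j\dot n_j^{-1}\in\mathcal P_j(W(\OO))
\]
is $1$ modulo $\mm_{r_j}$. As $W(\OO)$ is local, $q$ lies in a big cell of $\mathcal P_j$, which we order so that $x_{-a_j}$ is the last factor. All other factors belong to the Iwahori group scheme. So the coordinates of the big cell give $q=q'x_{-a_j}(u'_j)$, with $q'\in I_M(\OO)$ and $q'\equiv1$ mod $\mm_{r_j}$. We put $h_{j-1}=e_{j-1}q'$.

Modulo $\mm_{r_{j+1}}$ we have $q\equiv e_{j-1}^{-1}x_{-a_j}(u_j)e_{j-1}$. We also have $u_j^2\equiv0$, since $u_j^2\in\mm_2$. Hence $u'_j\equiv c_ju_j$, where $c_j\in W$ is the diagonal coefficient of $\mathrm{Ad}(e_{j-1}^{-1})$ at the root vector of $-a_j$. This is a unit, because $e_{j-1}$ acts invertibly on the $k$-line $\mathrm{Lie}\,\mathcal P_j/\mathrm{Lie}\,I_M$. So $u'$ is admissible by Lemma \ref{admissible} (2).

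Put $R(h)=h_0\in\mathcal E$. By \eqref{push} we have $g(u)\sigma(h)=R(h)g(u')$. The coordinates of a big cell are regular functions on it, so each step preserves congruences modulo any $\mm_r$. The construction starts from $\sigma(h)$. Therefore $h\equiv h'$ mod $\mm_r$ implies $R(h)\equiv R(h')$ mod $\mm_{pr}$. By completeness of $W(\OO)$, the map $R$ has a fixed point in $\mathcal E$, and this point satisfies \eqref{conj}.
\end{proof}

\subsection{The limits}

Let $\Phi_1$ be the set of roots in $\Phi_\Sigma$ vanishing on $\nu_{w'}$. The other roots of $G$ vanishing on $\nu_{w'}$ are generated by $\Sigma'$, so they lie in $\Phi^\perp$. Let $\mathbf c$ be the alcove for the walls of $\Phi_1$ which contains $\al$. It is stable under $w'\sigma$, as $w'$ is straight for $M$. Let $G^\perp\subseteq G(L)$ be the subgroup generated by the root groups of $\Phi^\perp$.

\begin{theorem}\label{local}
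Assume that $G^\perp$ commutes with the root groups of $\Phi_\Sigma$. Let $x\in G(L)$ be any element of the class $b$. Then there are $z\in G^\perp$, $v\in\widetilde W_G$ with $v\al\subseteq\mathbf c$, and $g\in LG(\OO)$, such that $g$ is $I(F)$-$\sigma$-conjugate to $x$ and
\[
\bar g=(z\dot v)^{-1}\,\dot w'\,\sigma(z\dot v).
\]
\end{theorem}
\begin{proof}
We first show that each point of $X$ has the form $z\dot vI$, with $z$ and $v$ as in the statement. The map $f$ commutes with right multiplication by elements of length zero, so it is enough to consider the neutral component. There $f$ fixes $\al$ and sends galleries to galleries. So suppose that $zv\al\in X$ has the required form, and let $y\in X$ be an adjacent alcove. We must show that $y$ has this form.

The common panel is the image under $z$ of a panel $\mathbf p$ of $v\al$. Let $\pm\beta$ be the roots attached to the wall of $\mathbf p$, and $s$ be the reflection in this wall. If $\beta\in\Phi^\perp$, the stabilizer of $\mathbf p$ in $G^\perp$ is transitive on the alcoves containing $\mathbf p$. Then $y=z'v\al$ with $z'\in G^\perp$.

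Let $\beta\notin\Phi^\perp$. The group $\Gamma$ commutes with $z$, and acts through $\beta$ on the projective line of alcoves containing $\mathbf p$. By Lemma \ref{roots} and Proposition \ref{fixed},
\begin{equation}\label{two}
\text{the only alcoves in $X$ containing $z\mathbf p$ are $zv\al$ and $y=zsv\al$.}
\end{equation}
If $\beta\notin\Phi_1$, then $sv\al\subseteq\mathbf c$ and we are done.

We show that $\beta\in\Phi_1$ is impossible. In that case $\mathbf p$ lies on a wall of $\mathbf c$. Let $M_1$ be the semisimple subgroup of $M_L$ with roots $\Phi_1$, and $I_1^+$ be the pro-unipotent radical of its Iwahori subgroup attached to $\mathbf c$. Projection to the simple affine root groups gives a surjection
\[
I_1^+\to\bigoplus_{\text{walls of }\mathbf c}k.
\]
The automorphism $\mathrm{Int}(\dot w')\circ\sigma$ preserves $I_1^+$. It acts by $\sigma$-linear bijections on the target, and on the steps of the Moy--Prasad filtration of the kernel. So its fixed vectors span the target, and they lift to fixed elements of $I_1^+$ by Lang's theorem.

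We thus get $e\in A_{w'}\cap I_1^+$ with non-zero component at the wall of $\mathbf p$. It fixes $v\al$ and $\mathbf p$, and moves $sv\al$. By assumption it commutes with $z$. So $ey=z\,e\,sv\al$ is a third alcove containing $z\mathbf p$, and it lies in $X$ by Proposition \ref{stable}. This contradicts \eqref{two}.

Finally write $x=y^{-1}\dot w\sigma(y)$ with $y\in G(L)$, and $f(yI)=z\dot vI$. There is $h\in LG(\OO)$ with $h=\Omega yi$ for some $i\in I(F)$. Multiplying $h$ on the right by an element of $I(k)$, we may assume that $\bar h=z\dot v$. Then $g=h^{-1}g(u)\sigma(h)$ equals $i^{-1}x\sigma(i)$, and it has the stated reduction.
\end{proof}

\section{Closures of central leaves}

\subsection{Shimura varieties of Hodge type}

\begin{proof}[Proof of Theorem \ref{thB}]
If $b'=b$, the hypothesis says that there is no essential factor, and there is nothing to prove. Otherwise $\Phi^\perp$ is exactly the set of roots of the non-essential factors, so Theorem \ref{local} applies. Write $C=C_x$ and take $g$, $z$, $v$ as there. By Lemma \ref{closure}, $\overline C$ contains $C_{\bar g}\subseteq\ES_0^{b'}$.

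On the essential factors $z$ is trivial, and $\bar g$ is a lift of $v^{-1}w'\sigma(v)$. On these factors $\Phi_1$ is the set of all roots vanishing on $\nu_{w'}$. Both $v\al$ and $w'\sigma(v\al)$ lie in $\mathbf c$, so $v^{-1}w'\sigma(v)$ is slopewise minimal there. On the other factors $\bar g$ is integral, so it is integrally $\sigma$-conjugate to $1$ by Lang's theorem. This proves (1), and (2) follows from Lemma \ref{unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $b'$ be the basic class. Then $\nu_b-\nu_{b'}$ is dominant and $\sigma$-invariant, and it is non-zero on each absolutely simple component of an essential factor. A non-zero dominant vector for an irreducible root system involves all simple coroots. So $\Sigma$ contains all simple roots of the essential factors. Statement (1) now follows from Theorem \ref{thB} (1) and Lemma \ref{unique}. Statement (2) follows from (1), as level $m$ strata are unions of central leaves.
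\end{proof}

\subsection{Siegel modular varieties}

Let $G=\mathrm{GSp}_{2g}$, with simple roots $e_i-e_{i+1}$ for $i<g$ and $2e_g$. We view Newton polygons as convex functions on $[0,2g]$, so that $\zeta\geq\xi$. On a side of $\zeta$, that is, a maximal interval of linearity, the function $\zeta-\xi$ is concave. So it either vanishes on that side or is positive in its interior. In particular $\eta$ and $\zeta'$ have no slope in common.

\begin{proof}[Proof of Theorem \ref{thC} (1)]
We may assume that $\zeta\neq\xi$. The $i$-th simple root is in $\Sigma$ if and only if $\zeta(i)\neq\xi(i)$. Call an index $i\leq g$ \emph{common} if $\zeta=\xi$ on $[i-1,i]$. Write $L^{2g}=N'\oplus N''$, where $N''$ is the sum of the hyperbolic planes with common index and $N'$ is the sum of the others.

A root in $\Phi^\perp$ is either a root of $\mathrm{Sp}(N'')$, or it is $\pm(e_i+e_{i+1})$ for a connected component $\{e_i-e_{i+1}\}$ of $\Sigma$. In the second case $[i-1,i+1]$ is a side of $\zeta$ with $i+1\leq g$. Its slope lies in $\frac12\ZZ$ and is less than $\frac12$, so it is $0$. Then $\zeta(i)=0=\xi(i)$, a contradiction. Hence $G^\perp=\mathrm{Sp}(N'')$, and Theorem \ref{local} applies.

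By Lemma \ref{closure}, the closure of the given leaf contains the leaf whose Dieudonn\'e module is the lattice $z\dot vW^{2g}$ in $(L^{2g},\dot w'\sigma)$. The subspaces $N'$ and $N''$ are subisocrystals, with polygons $\zeta'$ and $\eta$. The lattice $\dot vW^{2g}$ is spanned by multiples of the basis vectors, and $z\in\mathrm{Sp}(N'')$. So $z\dot vW^{2g}$ is the direct sum of $\dot vW^{2g}\cap N'$ and a lattice in $N''$. As $v\al\subseteq\mathbf c$, the first summand is slopewise minimal for $\mathrm{GSp}(N')$. By Lemma \ref{unique} it belongs to the central stream, whose $p$-divisible group is $H(\zeta')$ by \cite{O3}.
\end{proof}

If $\eta$ satisfies the condition in Theorem \ref{thC} (2), then $H(\eta)$ is the only $p$-divisible group over $k$ with polygon $\eta$. So the condition is sufficient.

For the converse we need a lemma. Let $F$ and $\OO$ be as in 1.2. Let $\bM$ be a Dieudonn\'e module over $W(\OO)$, with Frobenius $\varphi$. Assume that $\bM_F:=\bM\otimes W(F)$ is identified with $D_0\otimes_WW(F)$, for a Dieudonn\'e module $D_0$ over $k$ with polygon $\xi$. Assume also that the special fiber $\overline{\bM}$ has polygon $\zeta$. Note that $\bM=\bM_F\cap\bM[1/p]$.

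\begin{lemma}\label{integral}
Let $[P,Q]$ be a side of $\zeta$ of slope $\lambda$ lying on $\xi$, and let $[P_0,Q_0]\supseteq[P,Q]$ be the side of $\xi$ of slope $\lambda$. Then the slope $\lambda$ part of $D_0\cap\bM$ has rank at least $Q-P_0$.
\end{lemma}
\begin{proof}
Put $\psi=p^{-\zeta(Q)}\wedge^Q\varphi$, acting on $\bigwedge^Q\bM[1/p]$. Since $\zeta(Q)=\xi(Q)$, its slopes over $F$ are non-negative. So the powers $\psi^n$, $n\geq0$, have bounded denominators.

On the special fiber, the determinant of the part of slopes at most $\lambda$ contains a non-zero vector fixed by $\psi$. Lift it to a decomposable vector $m_0$. Then $\psi m_0-m_0$ has reduction zero, so $\psi^n(\psi m_0-m_0)$ tends to zero in the weak topology, inside a fixed lattice. Hence $\psi^nm_0$ converges to a vector $m\in\bigwedge^Q\bM[1/p]$. This vector is non-zero, is fixed by $\psi$, and satisfies the Pl\"ucker relations.

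So $m$ spans the determinant of a subisocrystal $N\subseteq\bM_F[1/p]$ of rank $Q$, whose slopes have sum $\xi(Q)$. The slopes of $N$ are therefore the $Q$ smallest slopes of $\xi$. The largest of them is $\lambda$, with multiplicity $Q-P_0$. Moreover $N$ is spanned by the contractions of $m$, which are finitely many vectors $m_i\in\bM[1/p]$.

Write $\lambda=s/r$ and put $\psi_1=p^s\varphi^{-r}$. Its powers are bounded on $N$, so there is $c$ with $\psi_1^nm_i\in p^{-c}\bM$ for all $n\geq0$ and all $i$. Let $x=\sum_ix_im_i\in N$ be fixed by $\psi_1$. Then
\[
x=\sum_i\sigma^{-rn}(x_i)\,\psi_1^nm_i\qquad\text{for all }n.
\]
Any given digit of a coordinate of $x$ depends only on a finite set of digits of the $x_i$, independent of $n$. So its valuation is at least $-c'/p^{rn}$, with $c'$ independent of $n$. Hence this digit lies in $\OO$, and $x\in\bM[1/p]$. The vectors $x$ lie in $D_0[1/p]$ and span the slope $\lambda$ part of $N$, which proves the lemma.
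\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thC} (2)]
Suppose that $\eta$ does not satisfy the condition. As $\eta$ is symmetric, $H(\eta)$ has at least two simple factors with slopes in $(0,1)$. So its $a$-number is at least $2$.

Let $\xi_1$ be the part of $\xi$ whose slopes occur in $\eta$, and $\xi_2$ be the rest. By \cite{O1}, there are principally polarized abelian varieties $A_1$, $A_2$ with these polygons and with $a(A_1)\leq1$. Let $C$ be the central leaf of $A_1\times A_2$. We show that $\overline C$ does not meet the central stream of $\ES_0^\zeta$.

Take a point of $\overline C\cap\ES_0^\zeta$. Choose a $k[[t]]$-point of $\ES_0$ through it with generic point in $C$, and let $F$ be the completed algebraic closure of $k((t))$. We get a Dieudonn\'e module $\bM$ as above, with $D_0$ the module of $A_1\times A_2$. Let $D\subseteq D_0$ be the direct summand attached to $A_1$, and put
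\[
D_+=D\cap\bM,\qquad D^*_+=D^\vee\cap\bM^\vee.
\]
These are saturated Dieudonn\'e submodules of $D$ and $D^\vee$. Let $D_-\subseteq D$ be the annihilator of $D_+^*$. Let $\overline{\bM}_\eta$ be the intersection of $\overline{\bM}$ with the isoclinic components whose slopes occur in $\eta$. We apply Lemma \ref{integral} to $\bM$ and $\bM^\vee$, and sum over these slopes. This gives
\begin{align*}
\rk D_+-\rk D_-&=\rk D_++\rk D_+^*-\rk D\\
&\geq\sum\big((Q-P_0)+(Q_0-P)-(Q_0-P_0)\big)=\rk\overline{\bM}_\eta.
\end{align*}

Reduction gives maps $D_+\to\overline{\bM}_\eta$ and $D_+^*\to\overline{\bM}^\vee$. They preserve the pairing, as it takes values in $W$. So we get maps of Dieudonn\'e modules
\[
D_+\to\overline{\bM}_\eta\to\mathrm{Hom}_W(D_+^*,W)=D/D_-,
\]
whose composition is the natural map. Its image has rank at least $\rk D_+-\rk D_-$ and at most $\rk\overline{\bM}_\eta$, so these numbers are equal. It follows that $D_-\subseteq D_+$ and that the second map is injective. Its image contains the saturated submodule $D_+/D_-$, which has the same rank. Hence $\overline{\bM}_\eta\cong D_+/D_-$.

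The $a$-number does not increase in quotients, and it is invariant under duality. So it does not increase in saturated submodules either. Therefore $a(\overline{\bM}_\eta)\leq a(D)\leq1$, and $\overline{\bM}$ is not the Dieudonn\'e module of $H(\zeta)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} B. Bhatt, P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).
\bibitem{BR} C. Bonnaf\'e, R. Rouquier, \emph{Compactification des vari\'et\'es de Deligne--Lusztig}, Ann. Inst. Fourier 59 (2009).
\bibitem{Ch1} C.-L. Chai, \emph{Every ordinary symplectic isogeny class in positive characteristic is dense in the moduli}, Invent. Math. 121 (1995).
\bibitem{Ch2} C.-L. Chai, \emph{Newton polygons as lattice points}, Amer. J. Math. 122 (2000).
\bibitem{CO} C.-L. Chai, F. Oort, \emph{Monodromy and irreducibility of leaves}, Ann. of Math. 173 (2011).
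\bibitem{GHKR} U. G\"ortz, T. Haines, R. Kottwitz, D. Reuman, \emph{Affine Deligne--Lusztig varieties in affine flag varieties}, Compos. Math. 146 (2010).
\bibitem{Ham} P. Hamacher, \emph{The almost product structure of Newton strata in the deformation space of a Barsotti--Tate group with crystalline Tate tensors}, arXiv:1601.03131.
\bibitem{Har} S. Harashita, \emph{Configuration of the central streams in the moduli of abelian varieties}, Asian J. Math. 13 (2009).
\bibitem{He} X. He, \emph{Kottwitz--Rapoport conjecture on unions of affine Deligne--Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem{HN} X. He, S. Nie, \emph{On the acceptable elements}, Int. Math. Res. Not. (2018).
\bibitem{dJ} A. J. de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. 134 (1998).
\bibitem{Ka} N. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979).
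\bibitem{MY} K. Madapusi, A. Youcis, \emph{On canonicity for integral models of Shimura varieties with hyperspecial level}, arXiv:2604.06442.
\bibitem{Nie} S. Nie, \emph{Fundamental elements of an affine Weyl group}, Math. Ann. 362 (2015).
\bibitem{O1} F. Oort, \emph{Newton polygon strata in the moduli space of abelian varieties}, in: Moduli of abelian varieties, Progr. Math. 195 (2001).
\bibitem{O2} F. Oort, \emph{Foliations in moduli spaces of abelian varieties}, J. Amer. Math. Soc. 17 (2004).
\bibitem{O3} F. Oort, \emph{Minimal $p$-divisible groups}, Ann. of Math. 161 (2005).
\bibitem{Va} A. Vasiu, \emph{Crystalline boundedness principle}, Ann. Sci. \'Ec. Norm. Sup\'er. 39 (2006).
\bibitem{V} E. Viehmann, \emph{Truncations of level 1 of elements in the loop group of a reductive group}, Ann. of Math. 179 (2014).
\bibitem{VW} E. Viehmann, H. Wu, \emph{Central leaves in loop groups}, Math. Res. Lett. 25 (2018).
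\bibitem{Z} C. Zhang, \emph{Stratifications and foliations for good reductions of Shimura varieties of Hodge type}, arXiv preprint (2015).
\bibitem{Zhu} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).
\end{thebibliography}

\end{document}
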